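\documentclass[aps,prd,onecolumn,12pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Exact cyclic solutions and global dynamics in bulk viscosity cosmology with time-delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A time-delay in the bulk viscosity can destabilize the de Sitter universe and generate oscillations, which have been described perturbatively near a critical delay. We show that for a class of nonlinear viscosity laws the problem can be solved for every value of the delay. A maximum principle for the delayed field equation implies that all the periodic solutions are elliptic functions. For a quadratic law, and for the Chaplygin-like law $\eta\propto\rho^{-2}$, we determine the late-time behaviour of every expanding universe. Up to the critical delay the de Sitter solution is a global attractor. Above it we count the periodic solutions and write them in closed form. Exactly one is stable, and it attracts an open and dense set of initial histories. For the Chaplygin-like law we find a second critical delay, below which inflation is eternal and above which a generic universe leaves inflation in every cycle. A third model shows that the bifurcation can also be subcritical.
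\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the universe \cite{riess,perl} has renewed the interest in cosmic fluids with negative effective pressure. Bulk viscosity is one of the oldest mechanisms which produce such a pressure. In Eckart's theory \cite{eckart} it leads to de Sitter solutions without a scalar field \cite{murphy,barrow}, and the same equations describe the Chaplygin gas and its generalizations \cite{kam,bento}. For a spatially flat universe with one fluid the dynamics reduces to a first-order equation for the Hubble function, which is therefore monotonic. The causal theory of Israel and Stewart \cite{is,maartens} enlarges the phase space by means of a relaxation time.

A finite response time can also be modelled by a time-delay. Delayed Friedmann equations were studied in \cite{cgs,pbv}, and Paliathanasis \cite{pal} introduced a delay in the viscous pressure. By Lindstedt's method he found a critical delay at which the de Sitter point bifurcates, and small oscillations for delays close to that value. He proposed these oscillations as a way to exit inflation, and related them to cyclic universes with net growth \cite{ijjas}. A fractional extension was given in \cite{mico}. The analysis of \cite{pal} is local, and it starts from the observation that the delay destroys the known exact solutions. It leaves open whether the oscillations exist far from the critical delay, how many there are, which universes approach them, and whether they ever become large enough to stop the acceleration.

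Global questions of this kind are difficult even for the simplest delay equations. For the delayed logistic equation, the sharp stability threshold and the uniqueness of the slowly oscillating cycle were established in \cite{vdbj,jaq} with computer assistance. Kaplan and Yorke \cite{ky} obtained periodic solutions of equations with an odd nonlinearity from a planar Hamiltonian system. L\'opez-Nieto classified the periodic solutions and their stability under an even-odd symmetry \cite{ln1}. He also proved that, for any monotone feedback, each branch of periodic solutions is governed by an integrable planar system \cite{ln2}, which in general is not known explicitly. Elliptic solutions of other delay equations are given in \cite{nakata,berntson}.

In this work we answer the above questions for viscosity laws which are related to the biquadratic invariants of Quispel, Roberts and Thompson (QRT) \cite{qrt}. To our knowledge, the idea of obtaining periodic solutions of a delay equation from such an invariant is also due to L\'opez-Nieto, and we do not claim it as new. Our contribution is a maximum principle which applies to bounded solutions that need not be periodic, and the global results that follow from it. We obtain, for all delays, the exact number of cycles, their closed form, their stability, and the fate of every expanding universe. The models have no odd symmetry, and one of them is the dimensionless model of \cite{pal} with exponent $\nu=-2$. The paper is organized as follows.

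In Section \ref{s2} we present the field equations and prove the maximum principle. Section \ref{s3} deals with a delay in the cosmic time. It contains the exact solutions and our main result, Theorem \ref{main}. In Section \ref{s4} we apply this result in dimensionless variables, and we calculate the delay which is required for the exit from inflation. Our conclusions are drawn in Section \ref{s5}.

\section{Bulk viscosity cosmology}
\label{s2}

We consider a spatially flat Friedmann--Lema\^{\i}tre--Robertson--Walker universe with scale factor $a(t)$ and Hubble function $H=\dot a/a$. The fluid has energy density $\rho$ and effective pressure $p_{eff}=(\gamma-1)\rho-\eta$, where $\gamma>0$ and $\eta$ is the bulk viscosity term. The field equations and the conservation law are
\begin{equation}
3H^2=\rho,\qquad 2\dot H+3\gamma H^2=\eta,\qquad \dot\rho+3\gamma H\rho=3H\eta. \label{field}
\end{equation}
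When $\eta$ depends on the state of the universe at the earlier time $t-T$, with $T>0$, the initial datum is a continuous function on $[-T,0]$. We call it the history, and we use the supremum norm on histories.

After a change of variable, each of our models takes the form
\begin{equation}
\dot x(t)=K_y\big(x(t),x(t-T)\big),\qquad K(x,y)=K(y,x)=A(x)y^2+B(x)y+C(x). \label{class}
\end{equation}
Here $A,B,C$ are polynomials of degree at most two, and $K_x,K_y$ are the partial derivatives of $K$. The family (\ref{class}) has five free coefficients. We shall compare it with the Hamiltonian system
\begin{equation}
\dot x=K_y(x,y),\qquad \dot y=-K_x(x,y). \label{planar}
\end{equation}

For a function $f$ of time we write $f_n(t)=f(t-nT)$, and we put $A_n=A(x_n)$, $B_n=B(x_n)$. Along a solution of (\ref{class}) we define
\begin{equation}
J=K(x_0,x_1),\qquad D=K_x(x_0,x_1)+\dot x_1=2A_1(x_0+x_2)+2B_1 ,
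\end{equation}
where the last expression follows from the symmetry of $K$. Thus $D\equiv0$ means that $(x_0,x_1)$ solves (\ref{planar}). With $G=A'(x_1)(x_0+x_2)+B'(x_1)$ we have the three identities
\begin{equation}
\dot J=\dot x_0D,\qquad J_0-J_1=\tfrac12(x_0-x_2)D,\qquad \dot D=GD+2A_1D_1. \label{ids}
\end{equation}
The first is the chain rule, and the second is the difference $K(x_1,x_0)-K(x_1,x_2)$. For the third, note that $\dot x_0=K_x(x_1,x_0)$ and $\dot x_2=D_1-K_x(x_1,x_2)$, so that $\dot x_0+\dot x_2=D_1+(x_0-x_2)G$. We substitute this, together with $\dot x_1=2A_1x_2+B_1$, in $\dot D=2A_1(\dot x_0+\dot x_2)+2G\dot x_1$.

We call a solution \emph{admissible} if it is defined for all real $t$ and takes its values in a compact interval on which $A\neq0$. Admissible solutions are smooth.

\begin{proposition}[Maximum principle]
\label{mp}
Let $x$ be an admissible solution of (\ref{class}), and let $\varsigma$ be the sign of $A(x)$. If $\varsigma J$ attains its supremum over the real line, then $D\equiv0$. Hence $J$ is constant and $(x(t),x(t-T))$ solves (\ref{planar}).
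\end{proposition}

\begin{proof}
Let $t_0$ be a point of maximum. Suppose first that $D_n(t_0)=0$ for all $n\geq0$. By the third identity, the bounded function $\delta(t)=\sup_{n\geq0}|D_n(t)|$ satisfies $\delta(t)\leq L|\int_{t_0}^t\delta|$ for some constant $L$. Gronwall's inequality gives $D\equiv0$.

Otherwise, let $n\geq0$ be the first index with $D_n(t_0)\neq0$. By the second identity, $t_0-nT$ is also a point of maximum. We may therefore assume that $D_0\neq0$ at $t_0$, and we evaluate everything at that time.

The first identity gives $\dot x_0=2A_0x_1+B_0=0$, whence
\[
J_{-1}-J_0=K(x_0,x_{-1})-K(x_0,x_1)=A_0(x_{-1}-x_1)^2 .
\]
Maximality forces $x_{-1}=x_1$. Consequently $t_0+T$ is a point of maximum as well, and
\[
D_{-1}=0,\qquad \dot x_{-1}=K_x(x_0,x_1)=D_0-\dot x_1,\qquad \ddot x_0=2A_0\dot x_1 .
\]
From (\ref{ids}) we now find $\ddot J_0=2A_0\dot x_1D_0$ and $\ddot J_{-1}=2A_0\dot x_{-1}D_0$. Their sum is
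\begin{equation}
\ddot J_0+\ddot J_{-1}=2A_0D_0^2 .
\end{equation}
This has the sign $\varsigma$, which is impossible at two maxima of $\varsigma J$.
\end{proof}

In particular, every admissible periodic solution of the delay equation solves the planar system, whatever its amplitude and its period.

\section{Bulk viscosity with time-delay}
\label{s3}

\subsection{Quadratic bulk viscosity}

We let the viscosity coefficient respond linearly, and with a delay, to the expansion rate. We also allow a constant term, which acts as a cosmological constant:
\begin{equation}
\eta=\eta_\Lambda+H(t)\left[2\eta_0-6\gamma H(t-T)\right]. \label{law1}
\end{equation}
For $\eta_\Lambda=0$ this is the law $2\eta_0H-3\eta_1H^2$ of \cite{pal} with $\eta_1=2\gamma$, except that only the coefficient of $H$ is delayed. With $x=\frac32\gamma H$, $\epsilon=\eta_0$ and $\lambda=\frac34\gamma\eta_\Lambda$, the field equation becomes
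\begin{equation}
\dot x=\lambda+x\left[\epsilon-x-2x(t-T)\right]. \label{eq}
\end{equation}
It has the form (\ref{class}) with
\begin{equation}
K=(xy-\lambda)(\epsilon-x-y),\qquad A(x)=-x .
\end{equation}
We assume $\epsilon>0$ and $0\leq\lambda<\epsilon^2/4$, and we consider expanding universes, $x>0$.

The only positive critical point is the de Sitter solution
\[
x_*=\tfrac16\big(\epsilon+\sqrt{\epsilon^2+12\lambda}\,\big),\qquad \epsilon/3\leq x_*<\epsilon/2 .
\]
The linearized equation is $\dot\xi=-(4x_*-\epsilon)\xi-2x_*\xi(t-T)$. It has imaginary characteristic roots $\pm i\omega$ exactly at the delays $T_k=T_{cr}+2\pi k/\omega$, $k=0,1,\dots$, where
\begin{equation}
\omega^2=(\epsilon-2x_*)(6x_*-\epsilon),\qquad T_{cr}=\frac1\omega\arccos\Big(\frac{\epsilon}{2x_*}-2\Big).
\end{equation}
For $T>T_{cr}$ there are roots with positive real part \cite{hvl}.

We proceed with the exact solution. For $\kappa>0$ let
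\begin{equation}
R(s)=4s^2(s-\lambda)+(\epsilon s+\kappa)^2 ,
\end{equation}
and suppose that $R$ has three roots $-r_3<-r_2<-r_1<0$. Put $m=(\epsilon^2-4\lambda)/12$. Let $\wp$ be the Weierstrass function with $\wp'^2=R(\wp-m)$, let $\zeta$ be the associated zeta function, and let $\varpi$ be the imaginary half-period \cite{ww}. We define
\begin{equation}
P=2\int_{-r_1}^\infty\frac{ds}{\sqrt{R(s)}},\qquad \tau=\int_0^\infty\frac{ds}{\sqrt{R(s)}}<\frac P2 . \label{tauP}
\end{equation}
Then $P$ is the real period, $\wp(\tau)=m$ and $\wp'(\tau)=-\kappa$. The function
\begin{equation}
S(t)=m-\wp(t+\varpi) \label{S}
\end{equation}
oscillates between $r_2$ and $r_3$ with minimal period $P$, and $\dot S^2=R(-S)$. We set
\begin{equation}
X(t)=\frac\epsilon2+\zeta(t+\varpi+\tau)-\zeta(t+\varpi)-\zeta(\tau),\qquad Y(t)=X(t-\tau). \label{X}
\end{equation}
The addition formula for $\zeta$ gives
\begin{equation}
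X=\frac\epsilon2+\frac{\dot S-\kappa}{2S},\qquad Y=\frac\epsilon2-\frac{\dot S+\kappa}{2S}. \label{XY}
\end{equation}
It follows that $XY=S+\lambda$ and $X+Y=\epsilon-\kappa/S$. Hence $K(X,Y)=\kappa$, and $X$ has minimal period $P$. From $\dot S^2=R(-S)$ we get $S\ddot S-\dot S^2=\kappa(\epsilon S-\kappa)-2S^3$, and therefore
\begin{equation}
\dot X=\frac{\kappa X}{S}-S=K_y(X,Y),\qquad \dot Y=S-\frac{\kappa Y}{S}=-K_x(X,Y). \label{dXY}
\end{equation}
We conclude that $X$ solves the delay equation (\ref{eq}) if and only if $X(t-T)\equiv X(t-\tau)$, that is,
\begin{equation}
T=\tau+kP,\qquad k=0,1,2,\dots \label{cond}
\end{equation}
The repetition with $k$ is the usual reappearance of periodic solutions in delay systems \cite{yp}.

To find the range of $\kappa$, write $R(-S)=(\kappa-g_+)(\kappa-g_-)$ with $g_\pm=S(\epsilon\pm2\sqrt{S+\lambda})$. For $S\geq0$ the function $g_+$ increases from $0$ to infinity. The function $g_-$ equals $K(x,x)$ at $x=\sqrt{S+\lambda}$. It increases from $0$ to
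\[
\kappa_*=K(x_*,x_*)=x_*(\epsilon-2x_*)^2
\]
and then decreases to $-\infty$. Thus the three roots exist for $0<\kappa<\kappa_*$. On $[r_2,r_3]$ we have $\kappa\leq g_-<\epsilon S$. Hence $X+Y$ and $XY$ are positive, and so is $X$.

We next show that (\ref{cond}) has at most one root $\kappa$ for each $k$. Differentiation of (\ref{tauP}) gives $\tau'(\kappa)<0$, and $\tau\to\infty$ as $\kappa\to0$. Let $\Psi(v)=v[(v-\epsilon)^2-4\lambda]$. The substitutions $s=-\kappa/v$ and $\Psi(v)=4\kappa+u$ give
\[
\frac P2-\tau=\int_{\kappa/r_1}^\infty\frac{dv}{\sqrt{v\,(\Psi(v)-4\kappa)}}=\int_0^\infty\frac{du}{\sqrt{uv}\;\Psi'(v)} .
\]
Here $v\geq\kappa/r_1>\epsilon+2\sqrt\lambda$, and in this range $\Psi$ and $\Psi'$ are positive and increasing. So $v$ increases with $\kappa$ at fixed $u$, and $P/2-\tau$ decreases. Consequently
\begin{equation}
\frac{d}{d\kappa}(\tau+kP)<0 . \label{mono}
\end{equation}
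At $\kappa=\kappa_*$ we have $R=4(s+r_1)(s+r_1+\omega^2/4)^2$ with $r_1=(\epsilon-2x_*)^2/4$. The integrals (\ref{tauP}) are then elementary, and they give $\tau=T_{cr}$ and $P=2\pi/\omega$.

Therefore (\ref{cond}) has a root $\kappa_k\in(0,\kappa_*)$ precisely when $T>T_k$, and this root is unique. Moreover $\kappa_k>\kappa_0$ for $k\geq1$, because $\tau(\kappa_k)<T=\tau(\kappa_0)$. We call $X(t;\kappa_0)$ the \emph{principal cycle}. Its period is larger than $2T$, while the other cycles have periods smaller than $T$.

In terms of the Jacobi theta functions with nome $e^{2\pi i\varpi/P}$, the integration of (\ref{X}) gives the scale factor
\begin{equation}
a(t)=a_0\left[e^{\bar Xt}\,\frac{\theta_4\big(\pi(t+\tau)/P\big)}{\theta_4(\pi t/P)}\right]^{\frac{2}{3\gamma}},\qquad
\bar X=\frac\epsilon2-\frac\pi P\,\frac{\theta_1'(\pi\tau/P)}{\theta_1(\pi\tau/P)} . \label{scale}
\end{equation}
The constant $\bar X>0$ is the mean value of $X$. The universe grows by the same factor in every cycle.

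\subsection{Stability and global evolution}

We now prove that these solutions describe the late-time behaviour of all expanding universes. Let $Q(x)=x^2-\epsilon x+\lambda$, with roots $0\leq q_-<q_+$. For $x>0$ we have the identity
\begin{equation}
V(x):=\frac{Q(x)^2}{4x}=K(x,y)+\frac{K_y(x,y)^2}{4x}. \label{V}
\end{equation}
Since $V'=Q\,(3x^2-\epsilon x-\lambda)/(4x^2)$, the only local maximum of $V$ is $V(x_*)=\kappa_*$. We denote by $[x_-,x_+]$ the component of the set $\{V\geq\kappa_0\}$ which contains $x_*$. For $T\leq T_{cr}$ we put $\kappa_0=\kappa_*$, so that $x_\pm=x_*$.

\begin{theorem}
\label{main}
Let $\epsilon>0$ and $0\leq\lambda<\epsilon^2/4$, and consider equation (\ref{eq}) with positive histories.

(a) If $T\leq T_{cr}$, every solution tends to the de Sitter point $x_*$.

(b) If $T_{n-1}<T\leq T_n$ with $n\geq1$, there are exactly $n$ nonconstant periodic orbits, namely $X(t;\kappa_k)$ for $k=0,\dots,n-1$. Every solution converges to one of them or to $x_*$.

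(c) These orbits are hyperbolic. The principal cycle is orbitally exponentially stable, and it attracts an open and dense set of histories. The other cycles are unstable.

(d) Every solution satisfies $x_-\leq\liminf_{t\to\infty}x\leq\limsup_{t\to\infty}x\leq x_+$. For $T>T_{cr}$ the principal cycle attains both bounds.
\end{theorem}

We use the standard theory of Floquet multipliers and local invariant manifolds \cite{hvl,kww}, and the Poincar\'e--Bendixson theorem of Mallet-Paret and Sell \cite[Theorem 2.1]{mps}. The latter concerns $\dot u=f(u(t),u(t-T))$, where $f$ is $C^1$ and its derivative in the second argument never vanishes. It states that the $\omega$-limit set of a bounded solution is either a single periodic orbit, or a set in which every solution has only equilibria in its $\alpha$- and $\omega$-limit sets. It applies to (\ref{eq}) in the variable $u=\ln x$.

\begin{proof}
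\emph{Step 1: bounds.} Solutions stay positive, because $\dot x\geq x(\epsilon-x-2x_1)$. From $\dot x\leq\lambda+\epsilon x-x^2$ we see that they exist for all $t>0$, and that eventually $x\leq M$ for a fixed constant $M$. Then eventually $\dot x\geq-3Mx$, so that $x_1\leq e^{3MT}x$ and
\[
\dot x\geq x\left[\epsilon-(1+2e^{3MT})x\right].
\]
Hence $\liminf x>0$. By the Arzel\`a--Ascoli theorem, the limits of the translates $x(t_n+\cdot)$ with $t_n\to\infty$ form a nonempty compact set of admissible solutions, which is invariant under translations. We identify it with the $\omega$-limit set.

\emph{Step 2: positive admissible solutions with $D\equiv0$.} Let $\kappa$ be the constant value of $J$. By (\ref{planar}) and (\ref{V}),
\[
\dot x^2=W(x):=4x\,[V(x)-\kappa],\qquad \ddot x=\tfrac12W'(x).
\]
A bounded solution of this mechanical system either has a limit as $t\to\infty$ or is nonconstant and periodic.

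In the first case the limit is a critical point of (\ref{eq}), so it equals $x_*$ and $\kappa=\kappa_*$. Since $x_*$ is isolated in $\{V\geq\kappa_*\}$, we get $x\equiv x_*$.

In the second case $x$ oscillates between two simple zeros of $V-\kappa$, with $V>\kappa$ between them. This requires $0<\kappa<\kappa_*$, and the range of $x$ is the component of $\{V\geq\kappa\}$ which contains $x_*$. The same is true of $X(\cdot\,;\kappa)$. Hence $x$ is a translate of $X$, and (\ref{cond}) holds.

Together with Proposition \ref{mp}, this gives the list of periodic orbits in (b).

\emph{Step 3: convergence.} Take a nonempty compact and translation-invariant set of positive admissible solutions. The function $J$ attains its minimum $\kappa_{\min}$ on this set. As $A<0$, Proposition \ref{mp} and Step 2 show that a minimizing solution is $x_*$ or one of the exact cycles. Thus $\kappa_{\min}\geq\kappa_0$. Applied to the closure of the translates of a single solution, this gives
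\begin{equation}
J(t)\geq\kappa_0\quad\text{for all $t$, along every positive admissible solution.} \label{key}
\end{equation}

By (\ref{V}), each solution of the set stays in one component of $\{V\geq\kappa_{\min}\}$. A component which does not contain $x_*$ lies in $x<q_-$ or in $x>q_+$. It is excluded, because $K(x,y)<0$ when both arguments lie in the same one of these two regions. So the solution stays in the component of $x_*$.

We apply this to an $\omega$-limit set, and (a) and (d) follow. If $\kappa_{\min}=\kappa_*$, the $\omega$-limit set is the point $x_*$. Otherwise it contains an exact cycle, and by the Poincar\'e--Bendixson theorem it coincides with that cycle. This proves (b).

\emph{Step 4: hyperbolicity.} Fix a cycle $X=X(\cdot\,;\kappa_k)$. Let $\xi$ be a solution, defined for all $t$, of the variational equation
\begin{equation}
\dot\xi=(\epsilon-2X-2X_1)\,\xi-2X\xi_1 , \label{var}
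\end{equation}
and let $j$ and $d$ be the corresponding first variations of $J$ and $D$. Once the derivatives are eliminated by (\ref{class}), the relations (\ref{ids}) are polynomial identities. Since $D\equiv0$ on $X$, their linearization is
\begin{equation}
\dot j=\dot Xd,\qquad j_0-j_1=\tfrac12(X_0-X_2)d,\qquad \dot d=Gd+2A_1d_1 . \label{lin}
\end{equation}
We need two facts.

(i) \emph{If $d$ is bounded and $j$ attains its supremum, then $d\equiv0$.} If not, the first part of the proof of Proposition \ref{mp} gives a point of maximum with $d_0\neq0$. There $\dot X_0=0$, and $D_{-1}=0$ yields $X_{-1}=X_1$. By (\ref{lin}), $j_{-1}=j_0$ is a maximum too. Moreover $\dot X_{-1}=-\dot X_1$, which is nonzero because $(X_0,X_1)$ is a nonconstant orbit of (\ref{planar}). Hence $d_{-1}=0$, and
\[
\ddot j_0=2A_0\dot X_1d_0=-\ddot j_{-1}\neq0 .
\]
One of the two second derivatives is positive, a contradiction.

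(ii) \emph{If $d=0$ for $t\geq0$, then $\xi$ is a multiple of $\dot X$ for $t\geq0$, and the same holds on the whole line if $d\equiv0$.} Indeed, $(\xi,\xi_1)$ solves the linearization of (\ref{planar}), so that
\[
(\xi,\xi_1)=c_1(\dot X,\dot Y)+c_2(\partial_\kappa X,\partial_\kappa Y).
\]
These two solutions are independent, since the first variation of $K$ is $0$ on the first and $1$ on the second. Differentiating $Y(t;\kappa)=X(t-\tau-kP;\kappa)$ at $\kappa_k$, we obtain
\[
\partial_\kappa Y(t)=(\partial_\kappa X)(t-T)-(\tau+kP)'\,\dot X(t-T).
\]
The relation $\xi_1(t)=\xi(t-T)$ and (\ref{mono}) then force $c_2=0$.

A power of the monodromy operator of (\ref{var}) is compact. The real generalized eigenspace $E^c$ of the multipliers of modulus one is therefore finite dimensional, and it consists of solutions defined for all $t$. Suppose that $\dim E^c>1$. Then $E^c/\mathbb R\dot X$ contains an invariant line or plane on which the monodromy operator preserves a norm. The functions $j$ and $d$ vanish for $\xi=\dot X$, so they depend only on the class of $\xi$. We maximize $j(t)$ over $t\in[0,P]$ and over the classes of norm one in this line or plane. For a maximizing class, $j$ attains its supremum over the real line and $d$ is bounded. By (i) and (ii) the class is zero, which is absurd. Thus $E^c=\mathbb R\dot X$, and the cycle is hyperbolic.

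\emph{Step 5: stability.} Let $E^u$ be the unstable subspace of the principal cycle. The time-$P$ map has a $C^1$ local unstable manifold tangent to $E^u$. Its points lie on solutions which approach the cycle as $t\to-\infty$, and these are admissible by Step 1. By (\ref{key}), for each fixed $t\geq0$ the quantity $J(t)$, regarded as a function on this manifold, has a minimum at the cycle. Hence $j=0$ for $t\geq0$ whenever $\xi\in E^u$. The zeros of $\dot X$ are isolated, so $d=0$ for $t\geq0$, and by (ii) $\xi$ is a multiple of $\dot X$ there. The monodromy operator is invertible on $E^u$ and $\dot X\notin E^u$, so $\xi=0$. Thus $E^u=\{0\}$, and the principal cycle is orbitally exponentially stable.

Now let $k\geq1$, so that $P<T$, and suppose that no multiplier lies outside the unit circle. By Step 4, every solution of (\ref{var}) is then $c\dot X+o(1)$, where $c$ is a nonzero continuous linear functional of the history. The strictly positive histories form an open set, so one of them has $c\neq0$. At late times its solution has two zeros in an interval of length $P$. On the other hand, a positive integrating factor brings (\ref{var}) to the form $\dot v=-b(t)v(t-T)$ with $b>0$. If $v$ has one strict sign for a time $T$ before a zero, then it is strictly monotonic for a time $T$ after that zero. By induction, consecutive zeros are more than $T$ apart. This contradiction proves the instability.

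\emph{Step 6: the basin.} The basin of the principal cycle is open, by Step 5. Let $\Phi_t$ be the solution map on histories. A solution outside the basin converges to $x_*$, or, with asymptotic phase, to an unstable hyperbolic cycle. Its iterates under $\Phi_T$, respectively $\Phi_P$, therefore converge to a linearly unstable fixed point.

Each such fixed point has a neighbourhood in which all the orbits that never leave it lie in a closed piece of a $C^1$ manifold of positive codimension, the local centre-stable manifold. Finitely many of these neighbourhoods cover $x_*$ and the unstable cycles. So the complement of the basin is contained in countably many closed sets $\Phi_t^{-1}(\mathcal W)$, with $\mathcal W$ one of these pieces.

The derivative of $\Phi_t$ has dense range. Indeed, the coefficient $-2x$ of the delayed term never vanishes, so the linearized equation can be solved for that term. For $0<t\leq T$ the range then contains every $C^1$ function on $[-T,0]$ which satisfies the linearized equation at the right endpoint, and such functions are dense. Larger $t$ follow by composition. Hence $\Phi_t$ cannot map an open set into $\mathcal W$. By Baire's theorem the basin is dense.
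\end{proof}

\subsection{Bulk viscosity with a limiting expansion rate}

Exact solutions also exist when the viscosity is a function of $H(t-T)$ alone. Consider
\begin{equation}
\eta=3\gamma H_m^2\left[1-\frac{\beta H_m}{H_m-H(t-T)}\right],\qquad H_m>0,\quad 0<\beta<1,
\end{equation}
in the region $H<H_m$. With $h=\frac32\gamma H$ and $c=\frac32\gamma H_m$ the field equation is
\begin{equation}
\dot h=c^2-h^2-\frac{\beta c^3}{c-h(t-T)} . \label{rat}
\end{equation}
Its critical points solve $(c+h)(c-h)^2=\beta c^3$. They are an expanding de Sitter solution $h_B\in(0,c)$ and a contracting one $h_C\in(-c,-c/3)$. At $h_B$ the linearized equation is $\dot\xi=-2h_B\xi-(c+h_B)\xi(t-T)$. We define
\begin{align}
\omega^2&=(c-h_B)(c+3h_B), & T_{cr}&=\frac2\omega\arctan\frac{\omega}{c-h_B},\\
\mu^2&=-(c-h_C)(c+3h_C), & T_h&=\frac2\mu\,\mathrm{artanh}\,\frac{\mu}{c-h_C}.
\end{align}
Then $T_{cr}$ is the critical delay of $h_B$. We put $\epsilon=2c$ and $\kappa=\beta c^3/2$. In contrast with the previous model, $\kappa$ is now fixed and $\lambda$ is an integration constant.

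\begin{proposition}
The nonconstant periodic solutions of (\ref{rat}) with $h<c$ are the translates of $h=c-\kappa/S(t)$, where $S$ is given by (\ref{S}) and $\lambda$ satisfies (\ref{cond}). A periodic orbit with minimal period larger than $T$ exists if and only if $T_h<T<T_{cr}$, and it is unique.
\end{proposition}

\begin{proof}
The variable $z=\kappa/(c-h)>0$ satisfies
\begin{equation}
\dot z=\epsilon z-\kappa-\frac2\kappa z^2z(t-T). \label{z}
\end{equation}
This is (\ref{class}) with $K=\epsilon xy-\kappa(x+y)-x^2y^2/\kappa$. By Proposition \ref{mp}, a periodic solution solves (\ref{planar}) on some level $K=\kappa\lambda$, which gives $\dot z^2=R(-z)$. A nonconstant positive periodic $z$ requires two simple positive zeros of $R(-z)$, with $R(-z)>0$ between them. Since $R(0)>0$, the third zero is positive too, and $z$ is a translate of $S$.

From (\ref{X}) we have $\dot Y=S(t)-S(t-\tau)$. Comparison with (\ref{dXY}) gives $Y=S(t)S(t-\tau)/\kappa$. By (\ref{XY}), $\dot S=\epsilon S-\kappa-2SY$. So $S$ solves (\ref{z}) exactly when (\ref{cond}) holds.

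Finally, $R(-z)=4z^2(U-\lambda)$ with $U=\frac14(c+h)^2-\kappa/(c-h)$. This function has a local minimum at $h_C$, a local maximum at $h_B$, and no other critical point in $h<c$. The three roots therefore exist for $U(h_C)<\lambda<U(h_B)$, and by (\ref{tauP}) $\tau$ increases strictly with $\lambda$. At the two ends
\[
R=4\Big(s+\frac{c^2-h^2}{2}\Big)^2\Big(s+\frac{(c-h)^2}{4}\Big),\qquad h=h_C,\ h_B ,
\]
which gives $\tau=T_h$ and $\tau=T_{cr}$, respectively. The period exceeds $T$ exactly when $k=0$.
\end{proof}

The bifurcation is thus subcritical. For $T_h<T<T_{cr}$ the de Sitter point is linearly stable, but it is not a global attractor. As $\lambda\to U(h_C)$ the cycle, centred at its maximum, tends locally uniformly to the elementary solution
\begin{equation}
h(t)=c-\frac{2\beta c^3}{2(c^2-h_C^2)+\mu^2\,\mathrm{sech}^2(\mu t/2)},\qquad T=T_h .
\end{equation}
This universe starts and ends in the contracting de Sitter state, and has one era of expansion in between. The shift of $\wp$ which underlies these solutions is known in quantum mechanics as a Darboux displacement \cite{darboux}.

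\section{Evolution in dimensionless variables}
\label{s4}

Following \cite{pal}, we now measure the delay in the number of e-folds $N=\ln a$, and we take $\eta=\eta_0\,\rho(N-T)^\nu$ with $\eta_0>0$. In terms of $\Delta=\eta/(3\rho)$, the conservation law and the effective equation of state parameter are
\begin{equation}
\frac{d\ln\rho}{dN}=9\Delta-3\gamma,\qquad w=-1+\gamma-3\Delta . \label{rho}
\end{equation}
It follows that
\begin{equation}
\frac{d\Delta}{dN}=3\Delta\left[3\big(\nu\Delta(N-T)-\Delta\big)-(\nu-1)\gamma\right], \label{Delta}
\end{equation}
which is the equation studied in \cite{pal}.

We choose $\nu=-2$. Then $x=\Delta/\gamma$, as a function of $9\gamma N$, satisfies (\ref{eq}) with $\epsilon=1$, $\lambda=0$ and delay $9\gamma T$. The positive histories of $\rho$ on $[-T,0]$ correspond homeomorphically to those of $\Delta$ on $[0,T]$. Indeed, $\Delta$ determines $\rho(N)/\rho(0)$ on $[0,T]$ by (\ref{rho}). The relation $3\Delta(T)\rho(T)\rho(0)^2=\eta_0$ then fixes $\rho(0)$, and the definition of $\Delta$ gives the history of $\rho$. Therefore Theorem \ref{main} applies to all positive initial densities, with
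\begin{equation}
T_{cr}=\frac{2\pi}{9\sqrt3\,\gamma}.
\end{equation}

The exact solution simplifies in this case. We have $D=2x_1(1-x_0-x_1-x_2)$, so that
\begin{equation}
X(t)+X(t-\tau)+X(t-2\tau)=1 . \label{sum}
\end{equation}
Hence $3\tau$ is a period, and $\tau<P/2$ gives $P=3\tau$. The three terms in (\ref{sum}) have product $\kappa$, and they form one of the periodic orbits of the May--Leonard system \cite{ml}.

The period is a hypergeometric function. The orbits $K=\kappa$, with $0<\kappa<1/27$, fill the triangle $x,y>0$, $x+y<1$, apart from its centre, and the area element is $d\kappa\,dt$. Dirichlet's integral gives
\[
\int_0^{1/27}\kappa^nP(\kappa)\,d\kappa=\frac{(n!)^3}{(3n+2)!},\qquad n=0,1,\dots
\]
Let $F(z)={}_2F_1(\frac13,\frac23;1;z)$. By termwise integration and Gauss's summation theorem,
\[
\int_0^1u^nF(1-u)\,du=\frac{(n!)^2}{\Gamma(n+\frac43)\Gamma(n+\frac53)} .
\]
The triplication formula for $\Gamma$ now shows that $P(\kappa)$ and $2\pi\sqrt3\,F(1-27\kappa)$ have the same moments on a bounded interval, so they are equal. With $z=1-27\kappa$, condition (\ref{cond}) becomes
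\begin{equation}
T=(3k+1)\,T_{cr}\,F(z),\qquad 0<z<1 . \label{hyp}
\end{equation}

The principal cycle has a period of exactly $3T$ e-folds. From (\ref{scale}), (\ref{rho}) and (\ref{sum}) its energy density is
\begin{equation}
\rho(N)=\bar\rho\;\frac{\theta_4\big(\frac{\pi N}{3T}+\frac\pi3\big)}{\theta_4\big(\frac{\pi N}{3T}\big)},\qquad \bar\rho^{\,3}=\frac{\eta_0}{\gamma\,(1-z)^{1/3}}, \label{dens}
\end{equation}
where $\bar\rho$ is fixed by $\Delta(N)\Delta(N-T)\Delta(N-2T)=\gamma^3\kappa$.

The turning points are given by $V(x)=\kappa$. With $v=1-3x$, the extreme values of the equation of state parameter are
\begin{equation}
w_\pm=-1+\gamma v_\pm,\qquad v_\pm^2(3+v_\pm)=4z,\qquad -2<v_-<0<v_+<1 . \label{wpm}
\end{equation}
Near the critical delay the amplitude of $w$ is $\gamma\sqrt{6(T/T_{cr}-1)}$ to leading order, which is the square-root law expected from Lindstedt's method. As $T\to\infty$, the maximum $w_+$ tends to the ideal gas value $\gamma-1$.

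Both $T$ and $v_+$ increase with $z$, and $w_+=-1/3$ corresponds to $v_+=2/(3\gamma)$. Parts (c) and (d) of Theorem \ref{main} thus give a sharp criterion for the end of inflation.

\begin{theorem}
Let $\nu=-2$ and $\gamma>2/3$, and define
\begin{equation}
T_{ex}=\frac{2\pi}{9\sqrt3\,\gamma}\;{}_2F_1\Big(\frac13,\frac23;1;\frac{9\gamma+2}{27\gamma^3}\Big)>T_{cr}.
\end{equation}
If $T<T_{ex}$, every solution has $\limsup_{N\to\infty}w<-1/3$, so it accelerates forever after some time. If $T>T_{ex}$, the solutions from an open and dense set of histories eventually have an era of deceleration in every cycle of $3T$ e-folds.
\end{theorem}

For dust and radiation the argument of the hypergeometric function is $11/27$ and $7/32$, respectively. In the range $T_{cr}<T<T_{ex}$ the de Sitter point is unstable and yet inflation does not end. Instability alone is therefore not enough for an exit.

The same cycles are the attractors in anisotropic universes. Consider an initially expanding Bianchi model of type I--VIII with a comoving fluid and mean scale factor $a$. Equation (\ref{rho}) is unchanged and does not involve the geometry, so $\rho(N)$ evolves as above and stays away from zero. As in Wald's argument \cite{wald}, let
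\[
E=3H^2-\rho=\sigma^2-\tfrac12\,{}^{(3)}\!R\geq0 ,
\]
where $\sigma$ is the shear scalar and ${}^{(3)}\!R\leq0$ is the spatial curvature. Then $H$ cannot vanish. The Raychaudhuri equation $\dot H=-H^2-\frac23\sigma^2-\frac16(\rho+3p_{eff})$ and the conservation law give $dE/dN=-2E-4\sigma^2$. Hence $\sigma^2/H^2$ and ${}^{(3)}\!R/H^2$ decay at least as $a^{-2}$, even when the cycle contains decelerated eras.

\section{Conclusion}
\label{s5}

We studied bulk viscosity cosmologies with a time-delay whose field equation is generated by a symmetric biquadratic function. The phase space is infinite dimensional, but the maximum principle confines all the periodic solutions to an integrable planar system. For the quadratic law (\ref{law1}) and for $\eta\propto\rho(N-T)^{-2}$, this turns the local bifurcation picture of \cite{pal} into a global one. The critical delay is the exact threshold for the global attraction of the de Sitter universe. For every larger delay there is a unique stable cyclic universe, given by (\ref{scale}) or (\ref{dens}), and it is the generic final state. In the second model, inflation is interrupted only beyond the larger delay $T_{ex}$. The law with a limiting expansion rate shows that the conclusion depends on the viscosity, since there the cycle appears below the critical delay.

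Exact solvability requires special laws. We have not classified equation (\ref{Delta}) for general $\nu$, nor the fully delayed quadratic law of \cite{pal}. The attracting cycle itself is not a product of fine tuning. It is hyperbolic, so for each $T>T_{cr}$ it persists under small $C^1$ changes of the viscosity, and in particular for $\nu$ close to $-2$. In the models of Section \ref{s3} the term $\eta$ can become negative along large cycles, so they should be read as effective descriptions. In the model of Section \ref{s4} it is always positive, as the second law requires for a viscous fluid in expansion.

Our analysis concerns homogeneous universes in Eckart's formulation. It remains to study inhomogeneous perturbations of these backgrounds, and to see whether a similar maximum principle holds when the delay is combined with the relaxation time of the Israel--Stewart theory.

\end{document}
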